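\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\npv}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf On optimal dividend and capital injection strategies with several reserve assets for general L\'evy models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A company with a L\'evy cash flow keeps its reserve in cash and in $n$ assets, each with its own yield and proportional trading costs. We solve the resulting $(n+1)$-dimensional dividend problem with bail-outs for every $n$ and every L\'evy process with finite mean. Decisions may be taken continuously or at renewal times. A waterfall strategy is optimal: it fills the accounts in a fixed order up to constant caps, pays out the overflow, and empties them in the same order before raising capital. This holds for all initial portfolios whose asset holdings are within the caps, in particular for any amount of cash. The order is read from the upper envelope of $n+2$ straight lines, and the barriers are quantiles of a maximal drawdown. For continuous or Poissonian decisions, a waterfall is also optimal when bail-outs are replaced by ruin, provided that the negative jumps have a log-convex tail.

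\vspace{0.1cm}
\noindent AMS 2020 Subject Classifications: 60G51, 93E20, 91G05
\end{abstract}

\section{Introduction}

De Finetti's dividend problem asks how large a reserve a company should keep against a random cash flow. When the reserve is a single account and deficits are covered by costly capital injections, the answer is now known. A double barrier strategy is optimal for spectrally negative L\'evy processes by Avram et al.\ \cite{APP}, and for spectrally positive ones by Bayraktar et al.\ \cite{BKY}. Noba, P\'erez, Yamazaki and Yano \cite{NPYY}, whose paper is our starting point, solved the spectrally negative case with dividends restricted to Poisson times; see \cite{PY} for the dual model. Two-sided jumps were treated by Noba \cite{Noba21} and Mata et al.\ \cite{MNP}, and general Markov additive processes with renewal dividend times by Noba \cite{Noba26}.

Much less is known when several balances are controlled. For models with several business lines or an illiquid investment, the typical result is a viscosity characterization together with a numerical scheme \cite{AAM,AM18,AMP,PVW}. Yet even a company with one line of business spreads its reserve over instruments that differ in yield and liquidity. This question goes back to the three-asset cash balance problem of Eppen and Fama \cite{EF}, who described the form of the optimal policy in discrete time. We know of no exact solution of a L\'evy dividend problem with costly trading among several accounts.

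The aim of this paper is to give one, for any number of assets. Let $q$ be the discount rate and $\beta$ the unit cost of injected capital. Asset $i$ yields $\rho_i$, and costs $a_i$ per unit to buy and $w_i$ per unit to sell. If one unit is placed in it and is called back at a time with expected discount factor $z$, the round trip is worth
\[
\ell_i(z)=\frac{\rho_i}{q}(1-z)-a_i-w_iz .
\]
Leaving the unit in cash is worth $0$, and paying it out and raising it again is worth $1-\beta z$. Let $\varphi(b)$ be the expected discount factor at the first drawdown larger than $b$. Theorem \ref{thm:main} shows that the following rule is optimal among all strategies:
\begin{center}
\emph{the unit at height $b$ in the reserve goes to the outlet whose line is highest at $z=\varphi(b)$.}
\end{center}
Without assets, the rule reduces to the equation $\beta\varphi(b^*)=1$ of \cite{NPYY}. With assets, it gives a \emph{waterfall strategy}, whose value is a sum of one-dimensional values. Theorem \ref{thm:ruin} solves the problem with ruin in place of bail-outs when the negative jumps have a log-convex tail. The positive jumps are arbitrary, subject to a finite mean. For $n=0$ and finite mean, that theorem contains the barrier optimality results of \cite{Loeffen,NPYY2} and the penalty-free case of \cite{LR}; our concern here is $n\ge1$.

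We guess and verify, but without variational inequalities. For each $u>0$ we merge the accounts whose round-trip cost is at most $u$. Any strategy induces a one-account strategy for the merged balance, and its value is bounded by an integral over $u$ of one-account values. The bound is attained because reflections of one path between different barriers are nested. With ruin, we choose a shadow cost of capital for which the optimal bail-out strategy, stopped at its first injection, remains optimal.

Several ingredients have precedents. Cumulative balances are the echelon stocks of Clark and Scarf \cite{CS}, and a reduction valid on an invariant set of states appears in Rosling \cite{Rosling}. Decompositions into layers are used in \cite{GT,MT}, envelopes of lines in the multislope ski rental problem \cite{LPR}, and nested reflections in hysteresis theory \cite{BS}. The passage between ruin and bail-outs through a suitable $\beta$ is known for diffusions \cite{LZ,SLG}. The one-account result (Proposition \ref{prop:one}) is essentially known from \cite{MNP,Noba21,Noba26}. We give a short proof of the exact form needed, in the spirit of the first-order conditions of Bank and Riedel \cite{BR}.

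Section \ref{sec:prelim} formulates the problem, and Section \ref{sec:waterfall} constructs the waterfall strategies. The assets and barriers are selected in Section \ref{sec:select}, and optimality is proved in Section \ref{sec:verify}. Section \ref{sec:ruin} treats ruin, and Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy processes and decision times}

Let $X=(X(t);t\ge0)$ be a real L\'evy process with $X(0)=0$ and L\'evy measure $\Pi$. We assume that $\E|X(1)|<\infty$ and put $\mu:=\E X(1)$. Then $\E\sup_{s\le t}|X(s)|=O(1+t)$. For $\lambda>0$, let $\be_\lambda$ be an independent exponential time with rate $\lambda$, and put
\[
I_\lambda:=-\inf_{t\le\be_\lambda}X(t),\qquad S_\lambda:=\sup_{t\le\be_\lambda}X(t).
\]

The set $\cT$ of decision times, or \emph{calendar}, is of one of two kinds.
\begin{itemize}
\item \emph{Continuous}: $\cT=[0,\infty)$.
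\item \emph{Periodic}: $\cT=\{T(1)<T(2)<\cdots\}$ is a possibly delayed renewal process, independent of $X$. Deterministic dates and Poisson arrival times are examples.
\end{itemize}
We use the usual augmentation $(\mathcal F(t))$ of the filtration generated by $X$ and the counting process of the dates. Let $\cT_0$ be the calendar seen from a date, that is, $[0,\infty)$ or $\{T(i)-T(1):i\ge1\}$. At any stopping time $T$ with values in $\cT$, the shifted process and calendar are independent of $\mathcal F(T)$ and have the law of $(X,\cT_0)$.

Fix $q>0$. Define the \emph{maximal drawdown} and the drawdown times by
\begin{align*}
\xi&:=\sup\{X(s)-X(t): s\in\cT_0,\ s\le t\le\be_q\},\\
\kappa_b&:=\inf\{t\ge0: X(s)-X(t)>b\text{ for some }s\in\cT_0\cap[0,t]\},
\end{align*}
and put
\begin{equation}\label{phi}
\varphi(b):=\E[e^{-q\kappa_b}]=\p(\xi>b),\quad b\ge0,\qquad \varphi(0-):=1 .
\end{equation}
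This function is nonincreasing and right-continuous. It is less than one for $b>0$, and it tends to zero at infinity.

Nondecreasing processes are always adapted, right-continuous and null at $0-$. For such a process $A$, and for a process $Y$, we write
\[
\npv{A}:=\E\int_{[0,\infty)}e^{-qt}\,\diff A(t),\qquad [Y]:=\E\int_0^\infty qe^{-qt}Y(t)\,\diff t .
\]
Integration by parts gives $[A]=\npv A$.

\subsection{The optimal dividend problem with several reserve assets}

Account $0$ is cash, and accounts $1,\dots,n$ are assets. Account $i$ yields $\rho_i<q$ per unit of time, with $\rho_0=0$. Moving one unit from account $i$ to account $l$ costs $c_{il}\ge0$. We write $a_i:=c_{0i}$ and $w_i:=c_{i0}$, with $a_0=w_0=0$, and assume
\begin{equation}\label{triangle}
a_l\le a_i+c_{il},\qquad w_i\le c_{il}+w_l,\qquad a_i+w_i>0,\qquad i\ne l,\quad i,l\ge1 .
\end{equation}
The first two conditions say that a purchase or a sale cannot be made cheaper by a detour.

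A strategy $\pi$ consists of nondecreasing processes $L$ (dividends), $R$ (capital injections) and $M_{il}$, $i\neq l$ (transfers from $i$ to $l$). Given an initial portfolio $x\in[0,\infty)^{n+1}$, the balances are
\begin{align*}
U_0&=x_0+X-L+R+\sum_{l\ge1}(M_{l0}-M_{0l}),\\
U_i&=x_i+\sum_{l\ne i}(M_{li}-M_{il}),\qquad i\ge1 .
\end{align*}
Dividends and purchases are decided on the calendar: $\diff L$ and the measures $\diff M_{il}$ with $l\ne0$ are carried by $\cT$. Sales for cash and injections may take place at any time. The strategy is admissible if $U_i\ge0$ for all $i$ and $\npv R+\sum\npv{M_{il}}<\infty$. With $|x|:=\sum_ix_i$, we have $L\le|x|+X+R$, and so $\npv L<\infty$.

For $\beta>1$, the expected net present value (NPV) and the value function are
\begin{equation}\label{value}
v_\pi(x):=\npv L-\beta\npv R+\sum_{i=1}^n\frac{\rho_i}{q}[U_i]-\sum_{i\ne l}c_{il}\npv{M_{il}},
\qquad V_\beta(x):=\sup_\pi v_\pi(x).
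\end{equation}
As in the cash balance literature, yields and trading costs enter the objective and do not pass through the reserve. The problem of \cite{NPYY} is the case where $n=0$, $X$ is spectrally negative and $\cT$ is Poisson.

\section{Waterfall strategies}\label{sec:waterfall}

\subsection{Barrier controls for one account}

A \emph{control} for $y\ge0$ is a pair $(A,B)$ of nondecreasing processes such that $\diff A$ is carried by $\cT$, $\npv B<\infty$, and
\[
Y:=y+X-A+B\ge0 .
\]
It is the \emph{barrier control} at $b\ge0$ if $Y\le b$ on $\cT$, the measure $\diff A$ is carried by $\{Y=b\}$, the measure $\diff B$ is carried by $\{Y=0\}$, and the two measures are mutually singular.

Call $b$ \emph{feasible} unless the calendar is continuous, $b=0$ and $\varphi(0)=1$. The barrier control exists and is unique for every feasible $b$, as we now check.
\begin{itemize}
\item For a periodic calendar, one reflects at zero between dates and removes the excess over $b$ at each date. Between two dates, $B$ grows by at most the supremum of the absolute increments of $X$. Hence $\E B(t)=O(1+t)$.
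\item For the continuous calendar and $b>0$, it is the two-sided Skorokhod reflection, which exists and is unique for every c\`adl\`ag path \cite{KLRS}. Cut time at the successive instants when $X$ has moved by more than $b/3$. Only one barrier acts between two cuts, so each cut adds to $B$ at most $b/3$ plus the size of the jump of $X$ there. Again $\E B(t)=O(1+t)$.
\item For the continuous calendar, $b=0$ and $\varphi(0)<1$, the path is nondecreasing on an initial interval with positive probability. Thus $X$ is a subordinator minus a compound Poisson process, and $(A,B)$ is the Jordan decomposition of $y+X$.
\end{itemize}

\begin{lemma}\label{lem:nest}
Let $(A,B)$ be the barrier control at a feasible $b$ for $y$. Let $(A',B')$ be the barrier control at $b'\ge b$ for $y'$, where $0\le y'-y\le b'-b$. Then $A-A'$ and $B-B'$ are nondecreasing, and $0\le Y'-Y\le b'-b$.
\end{lemma}

\begin{proof}
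We may suppose that $c:=b'-b>0$. Let
\[
Z=(y'-y)+A-B-\tilde A+\tilde B
\]
be the two-sided Skorokhod reflection in $[0,c]$ of the path $(y'-y)+A-B$. On an interval where only $\tilde A$ acts, the one-sided reflection formula shows that it grows by no more than $A$. The same holds for $\tilde B$ and $B$. Every compact interval is a finite union of intervals where only one of $\tilde A,\tilde B$ acts. Hence $\diff\tilde A\le\diff A$ and $\diff\tilde B\le\diff B$.

It follows that $\diff\tilde A$ is carried by $\cT\cap\{Y=b,\,Z=c\}$ and $\diff\tilde B$ by $\{Y=Z=0\}$. The process $Y+Z=y'+X-\tilde A+\tilde B$ is nonnegative, and is at most $b'$ on $\cT$. By uniqueness, $(\tilde A,\tilde B)=(A',B')$ and $Z=Y'-Y$.
\end{proof}

\subsection{Construction}

Choose distinct assets $i(1),\dots,i(d)$, where $d\ge0$, and feasible barriers $b_0\le b_1\le\dots\le b_d$. Put $i(0):=0$, and let $\cX$ be the set of $x\in[0,\infty)^{n+1}$ such that
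\begin{equation}\label{X}
x_{i(j)}\le b_j-b_{j-1}\quad(1\le j\le d),\qquad x_i=0\quad\text{for all other assets }i.
\end{equation}
There is no restriction on $x_0$. For $x\in\cX$, put $y_j:=x_{i(0)}+\dots+x_{i(j)}$. Let $(A_j,B_j)$ be the barrier control at $b_j$ for $y_j$, with controlled process $Y_j$. The \emph{waterfall strategy} is
\begin{equation}\label{waterfall}
M_{0,i(j)}:=A_{j-1}-A_j,\quad M_{i(j),0}:=B_{j-1}-B_j\quad(1\le j\le d),\qquad L:=A_d,\quad R:=B_d,
\end{equation}
with no other transfers. By Lemma \ref{lem:nest} it is admissible, with
\[
U_0=Y_0,\qquad U_{i(j)}=Y_j-Y_{j-1}\in[0,b_j-b_{j-1}] .
\]
In particular, the portfolio never leaves $\cX$.

At each decision time, cash above $b_0$ goes into the first asset of the list that is below its cap. It is paid as a dividend when all are full. A cash shortage is met from the first asset that is not empty, and by an injection when all are empty.

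\subsection{Expression of the expected NPV}

We regard the shareholders as one more account $\partial$, with $M_{0\partial}:=L$ and $M_{\partial0}:=R$. Define
\[
p_i:=\frac{\rho_i}{q}-a_i,\quad s_i:=\frac{\rho_i}{q}+w_i\quad(0\le i\le n),\qquad p_\partial:=1,\quad s_\partial:=\beta .
\]
The \emph{round-trip cost} $k_i:=s_i-p_i$ is zero for cash and positive for every other account. Put $i(d+1):=\partial$.

\begin{lemma}\label{lem:npv}
Let $\gamma_{il}:=(\rho_l-\rho_i)/q-c_{il}$ for $0\le i\ne l\le n$, and let $\gamma_{0\partial}:=1$ and $\gamma_{\partial0}:=-\beta$. For all these pairs,
\begin{equation}\label{gamma}
\gamma_{il}\le s_l-s_i-(k_l-k_i)^+ .
\end{equation}
Every admissible strategy satisfies
\begin{equation}\label{linear}
v_\pi(x)=\sum_{i=1}^n\frac{\rho_i}{q}x_i+\sum_{(i,l)}\gamma_{il}\npv{M_{il}},
\end{equation}
and the waterfall strategy has expected NPV
\begin{equation}\label{npvwater}
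\sum_{i=1}^n\frac{\rho_i}{q}x_i+\sum_{j=0}^d\Big\{(p_{i(j+1)}-p_{i(j)})\npv{A_j}-(s_{i(j+1)}-s_{i(j)})\npv{B_j}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{gamma} is $\min(p_l-p_i,\,s_l-s_i)$. For pairs involving cash we have $\gamma_{0i}=p_i$ and $\gamma_{i0}=-s_i$, so equality holds. For two assets, \eqref{gamma} is \eqref{triangle}. Next,
\begin{equation}\label{Ui}
[U_i]=x_i+\sum_{l\neq i}\big(\npv{M_{li}}-\npv{M_{il}}\big),\qquad 1\le i\le n,
\end{equation}
which gives \eqref{linear}. Inserting \eqref{waterfall} and summing by parts gives \eqref{npvwater}.
\end{proof}

\section{Selection of the candidate assets and barriers}\label{sec:select}

For every account, including $\partial$, put
\[
\ell_i(z):=p_i-s_iz=s_i(1-z)-k_i,\qquad \Psi(z):=\max_i\ell_i(z),\qquad z\in[0,1].
\]
The function $\Psi$ is convex and piecewise linear. At $z=1$ the maximum is attained only by cash. At $z=0$ it is attained only by $\partial$, because $\rho_i<q$. Let
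\[
1>\theta_0>\theta_1>\dots>\theta_d>0
\]
be the points where $\Psi$ changes slope, and put $\theta_{-1}:=1$ and $\theta_{d+1}:=0$. Choose $i(j)$ so that $\Psi=\ell_{i(j)}$ on $[\theta_j,\theta_{j-1}]$. Then $i(0)=0$ and $i(d+1)=\partial$. This list depends neither on $X$ nor on $\cT$.

Write $K_j:=k_{i(j)}$. The lines $\ell_{i(j)}$ and $\ell_{i(j+1)}$ meet at $\theta_j$, so for $0\le j\le d$,
\begin{equation}\label{delta}
\delta_j:=s_{i(j+1)}-s_{i(j)}>0,\qquad p_{i(j+1)}-p_{i(j)}=\theta_j\delta_j,\qquad K_{j+1}-K_j=(1-\theta_j)\delta_j .
\end{equation}
In particular, $0=K_0<K_1<\dots<K_{d+1}=\beta-1$.

For the barriers, we take any
\begin{equation}\label{barriers}
b_j\in\cB(\theta_j),\qquad\text{where}\quad \cB(\theta):=\{b\ge0:\varphi(b)\le\theta\le\varphi(b-)\}.
\end{equation}
Thus $b_j$ is a $(1-\theta_j)$-quantile of $\xi$. These barriers are feasible because $\theta_j<1$. They are ordered, since $b_{j+1}<b_j$ would give $\theta_j\le\varphi(b_j-)\le\varphi(b_{j+1})\le\theta_{j+1}$.

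The next lemma compares the selected accounts with the others. Put $K_{d+2}:=\infty$. Let $f$ be the continuous function on $[0,\infty)$ with $f(0)=0$ and slope $1/(1-\theta_j)$ on $(K_j,K_{j+1})$ for $0\le j\le d+1$.

\begin{lemma}\label{lem:frontier}
For every account, $\varepsilon_i:=f(k_i)-s_i\ge0$. Moreover, $\varepsilon_{i(j)}=0$ for $0\le j\le d+1$, and $\varepsilon_i>0$ if $\ell_i<\Psi$ on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{delta}, $f(K_j)=s_{i(j)}$. If $K_j\le k_i<K_{j+1}$, then
\[
(1-\theta_j)\varepsilon_i=(1-\theta_j)(s_{i(j)}-s_i)+k_i-K_j=\Psi(\theta_j)-\ell_i(\theta_j).\qedhere
\]
\end{proof}

\section{Verification of optimality}\label{sec:verify}

For $\theta\in[0,1]$ and $y\ge0$, define the one-account value
\[
H_\theta(y):=\sup\{\theta\npv A-\npv B:(A,B)\text{ is a control for }y\}.
\]
For $\theta\in(0,1)$, this is $\theta$ times the value of the usual bail-out problem with injection cost $1/\theta$.

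\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process with finite mean, and let the calendar be continuous or periodic. Select the assets and barriers as in Section \ref{sec:select}. For every $x\in\cX$, the waterfall strategy is optimal in \eqref{value}, and
\begin{equation}\label{V}
V_\beta(x)=\sum_{i=1}^n\frac{\rho_i}{q}x_i+\sum_{j=0}^d\delta_j\,H_{\theta_j}(y_j).
\end{equation}
An asset with $\ell_i<\Psi$ on $[0,1]$ is never held under any optimal strategy.
\end{theorem}

We first solve the one-account problem. Every control satisfies
\begin{equation}\label{costform}
\theta\npv A-\npv B=y+\mu/q-[Y]-(1-\theta)\npv A .
\end{equation}

\begin{proposition}\label{prop:one}
If $b\in\cB(\theta)$ is feasible, then the barrier control at $b$ attains $H_\theta(y)$ for every $y\ge0$.
\end{proposition}

\begin{proof}
Let $(A,B)$ be the barrier control, and let $(A',B')$ be any control for $y$. The objective is affine in $\theta$, so it is enough to treat $\theta=\varphi(b)$ and $\theta=\varphi(b-)$.

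(i) Suppose that $\theta=\varphi(b)$. Let $\sigma(t):=\inf\{s\ge t:B(s)>B(t-)\}$ be the next injection time, and put $\zeta(t):=e^{-q\sigma(t)}$. We claim that, pathwise,
\begin{equation}\label{pathwise}
\int_{[0,\infty)}\zeta\,\diff(A'-B')\le\int_{[0,\infty)}\zeta\,\diff(A-B).
\end{equation}
With $E_s:=\{t\in[0,s]:B(t-)<B(s)\}$, we have $\zeta(t)=\int_0^\infty qe^{-qs}\mathbf 1_{\{t\in E_s\}}\diff s$. By Fubini's theorem, it suffices to show that $\diff(A'-B'-A+B)=\diff(Y-Y')$ gives nonpositive mass to each $E_s$.

If $B(s)=0$, then $E_s$ is empty. Otherwise let $t_s:=\min\{t:B(t)=B(s)\}$. If $B$ jumps at $t_s$, then $E_s=[0,t_s]$ and $Y(t_s)=0$. If not, then $E_s=[0,t_s)$ and $\diff B$ charges every interval $(t_s-\epsilon,t_s)$, so $Y(t_s-)=0$. The mass is therefore $-Y'(t_s)$ or $-Y'(t_s-)$. This proves \eqref{pathwise}.

We have $\zeta(t)\le e^{-qt}$, with equality for $\diff B$-a.e.\ $t$. Hence
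\begin{equation}\label{Bpart}
\E\int\zeta\,\diff B'\le\npv{B'},\qquad \E\int\zeta\,\diff B=\npv B .
\end{equation}

Now let $T$ be a stopping time with values in $\cT\cup\{\infty\}$. On $\{T<\infty\}$, let $\kappa_b^T$ be the time $\kappa_b$ for the process and calendar shifted by $T$. Since $Y\le b$ on $\cT$, a fall of more than $b$ from a date forces an injection. Thus $\sigma(T)\le T+\kappa_b^T$. If $Y(T)=b$ and $\Delta B(T)=0$, then equality holds, because in that case
\[
Y(t)=b-\sup_{s\in\cT\cap[T,t]}(X(s)-X(t)),\qquad T\le t<T+\kappa_b^T,
\]
and no injection is made on this interval. Consequently $\E[\zeta(T)\mid\mathcal F(T)]\ge\theta e^{-qT}$, with equality on $\{Y(T)=b,\ \Delta B(T)=0\}$.

Apply this to $T=\inf\{t:A'(t)>u\}$ and to $T=\inf\{t:A(t)>u\}$, and integrate over $u>0$. For $\diff A$-a.e.\ $t$ we have $Y(t)=b$ and $\Delta B(t)=0$. We obtain
\begin{equation}\label{Apart}
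\E\int\zeta\,\diff A'\ge\theta\npv{A'},\qquad \E\int\zeta\,\diff A=\theta\npv A .
\end{equation}
Now \eqref{pathwise}--\eqref{Apart} give $\theta\npv{A'}-\npv{B'}\le\theta\npv A-\npv B$.

(ii) Suppose that $\theta=\varphi(b-)$ and $b>0$. Let $b'\in(0,b)$ and $\theta':=\varphi(b')$. By Lemma \ref{lem:nest}, raising the barrier from $b'$ to $b$ decreases $A$ and increases $Y$ by at most $b-b'$. By (i) and \eqref{costform},
\[
\theta'\npv{A'}-\npv{B'}\le\theta'\npv A-\npv B+(b-b').
\]
Let $b'\uparrow b$.

(iii) Suppose that $b=0$ and $\theta=1$. Then $Y=0$ on $\cT$. Between dates, and before the first one, the reflection at zero is minimal. Hence $Y\le Y'$ at all times, and \eqref{costform} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{npvwater}, \eqref{delta} and Proposition \ref{prop:one}, the expected NPV of the waterfall is the right-hand side of \eqref{V}.

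Let $\pi$ be any admissible strategy. Multiply \eqref{Ui} by $\varepsilon_i$, sum over $i$, and add the result to \eqref{linear}. Since $\varepsilon_0=\varepsilon_\partial=0$, and $\varepsilon_ix_i=0$ for $x\in\cX$, we get
\begin{equation}\label{step1}
v_\pi(x)+\sum_{i=1}^n\varepsilon_i[U_i]=\sum_{i=1}^n\frac{\rho_i}{q}x_i+\sum_{(i,l)}(\gamma_{il}+\varepsilon_l-\varepsilon_i)\npv{M_{il}} .
\end{equation}
By \eqref{gamma},
\begin{align*}
\gamma_{il}+\varepsilon_l-\varepsilon_i&\le f(k_l)-f(k_i)-(k_l-k_i)^+\\
&=\int_0^\infty\Big\{(f'(u)-1)\mathbf 1_{\{k_i\le u<k_l\}}-f'(u)\mathbf 1_{\{k_l\le u<k_i\}}\Big\}\diff u .
\end{align*}
Define the flows across the level $u$ by
\[
A^u:=\sum_{k_i\le u<k_l}M_{il},\qquad B^u:=\sum_{k_l\le u<k_i}M_{il}.
\]
The last sum in \eqref{step1} is then at most
\begin{equation}\label{layers}
\sum_{j=0}^{d+1}\int_{K_j}^{K_{j+1}}\frac{\theta_j\npv{A^u}-\npv{B^u}}{1-\theta_j}\,\diff u .
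\end{equation}
The term $j=d+1$ is nonpositive because $\theta_{d+1}=0$.

Let $j\le d$ and $K_j\le u<K_{j+1}$. The accounts with $k_i\le u$ include cash and exclude $\partial$. Their total balance is
\[
\sum_{k_i\le u}U_i=y_j+X-A^u+B^u\ge0 .
\]
No transfer in $A^u$ goes to cash, so $\diff A^u$ is carried by $\cT$. Thus $(A^u,B^u)$ is a control for $y_j$, and $\theta_j\npv{A^u}-\npv{B^u}\le H_{\theta_j}(y_j)$. By \eqref{delta}, the expression \eqref{layers} is at most $\sum_{j\le d}\delta_jH_{\theta_j}(y_j)$. We have shown that
\[
v_\pi(x)+\sum_{i=1}^n\varepsilon_i[U_i]\le\sum_{i=1}^n\frac{\rho_i}{q}x_i+\sum_{j=0}^d\delta_jH_{\theta_j}(y_j).
\]
All the assertions follow from this inequality and Lemma \ref{lem:frontier}.
\end{proof}

\begin{remark}
The optimal strategy never exchanges one asset for another, and it does not depend on the costs $c_{il}$ of such exchanges. The set $\cX$ contains every all-cash position and is invariant under this strategy. We do not determine the optimal strategy for initial portfolios outside $\cX$.
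\end{remark}

\section{The problem with ruin}\label{sec:ruin}

We now forbid injections. The total reserve is $Y:=y+X-L$, where $y=|x|$ and $Y(0-)=y$. A dividend may not exceed the reserve, so we require $\Delta L(t)\le(Y(t-)+\Delta X(t))^+$. The ruin time and the deficit are
\[
\tau:=\inf\{t\ge0:Y(t)<0\},\qquad D:=-Y(\tau).
\]
All balances must be nonnegative on $[0,\tau)$. At $\tau$ the remaining assets are sold, so that $U_i(\tau)=0$ for $i\ge1$. The calendar and integrability conditions are as before, up to time $\tau$. The objective is
\[
u_\pi(x):=\E\Big[\int_{[0,\tau]}e^{-qt}\Big(\diff L-\sum_{i\ne l}c_{il}\,\diff M_{il}\Big)+\int_0^\tau e^{-qt}\sum_{i=1}^n\rho_iU_i(t)\,\diff t\Big].
\]

For $b\in[0,\infty]$, put $L^b(t):=\sup_{s\in\cT\cap[0,t]}(y+X(s)-b)^+$, with $\sup\varnothing=0$. The \emph{stopped waterfall} follows \eqref{waterfall} up to the first injection time, omits that injection, and stops. Its dividend process is $L^{b_d}$. We also allow $\beta=1$, with the convention that $d=0$, $\theta_0=1$ and $b_0=0$. In that case the stopped waterfall buys no assets and pays $L^0$.

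We call $F\geq0$ log-convex if $F(tz+(1-t)z')\le F(z)^tF(z')^{1-t}$ for $0<t<1$, so that the zero function is included. This class is closed under sums, mixtures and pointwise limits.

\begin{theorem}\label{thm:ruin}
Let the calendar be continuous or Poisson. Suppose that $X$ has finite mean, that it is not a subordinator, and that $z\mapsto\Pi(-\infty,-z)$ is log-convex on $(0,\infty)$. Then there are $\beta^*\ge1$ and a choice of barriers \eqref{barriers} for $\beta=\beta^*$ such that the stopped waterfall maximizes $u_\pi(x)$ for every $x\in\cX$.
\end{theorem}

Thus the assets are used in the same order as with bail-outs, and only the top barrier remains to be chosen. Some assumption on the negative jumps is needed even for $n=0$, as the example in \cite{AM05} shows. The hypotheses of the theorem are in force throughout this section.

\subsection{Comparison with the bail-out problem}

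For a dividend process $L$ and a real number $m$, put
\[
G_m(y,L):=\E[e^{-q\tau}(D-m);\tau<\infty].
\]
We have $D\le|\Delta X(\tau)|$, and therefore
\begin{equation}\label{dom}
e^{-q\tau}D\le1+\sum_te^{-qt}|\Delta X(t)|\mathbf 1_{\{|\Delta X(t)|>1\}} .
\end{equation}
The right-hand side is integrable.

Let $\tau_y:=\inf\{t:y+X(t)<0\}$. On $\{\tau_y<\be_\lambda\}$, the variable $I_\lambda+X(\tau_y)$ is independent of the past and distributed as $I_\lambda$. Hence
\begin{equation}\label{never}
\E[e^{-\lambda\tau_y}(-y-X(\tau_y)-m);\tau_y<\infty]=\E(I_\lambda-y)^+-(m+\E I_\lambda)\,\p(I_\lambda>y).
\end{equation}
For $\lambda=q$, this is $G_m(y,L^\infty)$, the value of never paying. Put $m_0:=-\E I_q$.

\begin{lemma}\label{lem:compare}
Let $\beta\ge1$, $m_\beta:=V_\beta(0)/\beta$ and $x\in\cX$. Every strategy of the ruin problem satisfies
\[
u_\pi(x)\le V_\beta(x)+\beta\,G_{m_\beta}(|x|,L),
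\]
with equality for the stopped waterfall. Moreover, $m_\beta\ge m_0$, the map $\beta\mapsto m_\beta$ is continuous on $[1,\infty)$, and $m_\beta\to m_0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Follow $\pi$ up to $\tau$, inject $D$, and continue with a nearly optimal bail-out strategy from the zero portfolio. The calendar has no memory, so
\[
u_\pi(x)+\E[e^{-q\tau}(V_\beta(0)-\beta D);\tau<\infty]\le V_\beta(x).
\]
This is the stated inequality. The waterfall restarts from the zero portfolio at its first injection time. For $\beta>1$, equality therefore follows from Theorem \ref{thm:main}.

Let $\beta=1$, so that $x$ consists of cash $y$ only. By $\rho_i<q$ and \eqref{Ui}, every bail-out strategy satisfies $v_\pi(x)\le\npv A-\npv B$, where $A=L+\sum_iM_{0i}$ and $B=R+\sum_iM_{i0}$. Hence $V_1(x)=H_1(y)$. For a Poisson calendar, the barrier at zero is optimal by Proposition \ref{prop:one}, and equality follows as before. For the continuous calendar, \eqref{costform} and small positive barriers give $H_1(y)=y+\mu/q$. Under $L^0$ we have $Y=0$ before ruin, so the expected dividends are
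\[
y+\E\int_0^\tau e^{-qt}\diff X(t)+\E[e^{-q\tau}D;\tau<\infty]=y+\mu/q+G_{\mu/q}(y,L^0).
\]
This is the required equality.

Finally, $m_\beta$ is a supremum of affine functions of $1/\beta$. At $1/\beta=0$ this supremum is $-\inf_\pi\npv R=m_0$, because $R(t)\ge-\inf_{s\le t}X(s)$, with equality for the minimal injections when nothing is paid or bought. The same strategy shows that $m_\beta\ge m_0$. A convex lower semicontinuous function on $[0,1]$ that is finite at both ends is continuous.
\end{proof}

It remains to find $\beta$ such that the top barrier $b_d$ also maximizes $G_{m_\beta}$.

\subsection{The auxiliary problem with Poisson dates}

We use a theorem of Shanthikumar \cite{Shanthikumar}: a sum of an independent geometric number of i.i.d.\ nonnegative variables with a log-convex survival function has a log-convex survival function.

\begin{lemma}\label{lem:dfr}
For $\lambda>0$, the function $F(y):=\p(I_\lambda>y)$ is positive and log-convex on $[0,\infty)$.
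\end{lemma}

\begin{proof}
Positivity holds because $X$ is not a subordinator. Suppose first that $X$ is a compound Poisson process without drift. Then $I_\lambda$ is a geometric sum of the successive decrements of the running minimum. By the compensation formula, their survival function is proportional to
\[
\E[e^{-\lambda\tau_0};-X(\tau_0)>z]=\E\int_0^{\tau_0}e^{-\lambda t}\,\Pi(-\infty,-z-X(t))\,\diff t .
\]
This is log-convex in $z$, and Shanthikumar's theorem applies.

For the general case, consider the L\'evy processes whose law at time one is a weak limit of laws of such compound Poisson processes, with log-convex negative tails. This class is closed under independent sums and weak limits. It contains all linear drifts and Brownian motions, which are approximated by frequent small exponential jumps. It also contains the compound Poisson processes with positive jumps only, and those with negative tail $z\mapsto\Pi(-\infty,-z-\epsilon)$. By the L\'evy--Khintchine formula, it contains $X$.

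For L\'evy processes, weak convergence at time one implies weak convergence in the Skorokhod space \cite[Corollary VII.3.6]{JS}. Hence the corresponding variables $I_\lambda$ converge in law. The log-convexity inequality passes to the limit at continuity points of $F$, and then everywhere by right-continuity.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let the calendar be Poisson with rate $r$. For each $m\ge m_0$ there is a nonempty closed interval $J_r(m)\subset[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(1)] If $b\in J_r(m)$, then $L^b$ maximizes $G_m(y,\cdot)$ for every $y\ge0$.
\item[(2)] The set $\{(m,b):m\ge m_0,\ b\in J_r(m)\}$ is closed.
\item[(3)] $\infty\notin J_r(m_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda:=q+r$, $I:=I_\lambda$ and $F(y):=\p(I>y)$. For a bounded continuous function $h$ on $[0,\infty)$, let
\[
Ph(y):=\E[e^{-q\tau_y}(-y-X(\tau_y)-m);\tau_y<T(1)]+\E[e^{-qT(1)}h(y+X(T(1)));T(1)<\tau_y].
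\]
By the Wiener--Hopf factorization \cite[Chapter 6]{Kyp}, $X(\be_\lambda)+I$ is independent of $I$ and distributed as $S_\lambda$. Together with \eqref{never}, this gives
\begin{equation}\label{P}
\begin{split}
Ph(y)&=-m-\E I+\E(I-y)^++\E[N_h(y-I);I\le y],\\
N_h(z)&:=m+\E I+\frac r\lambda\,\E h(z+S_\lambda).
\end{split}
\end{equation}
By Lemma \ref{lem:dfr}, $I$ has no atom in $(0,\infty)$. So $Ph$ is bounded and continuous.

Write $\hat g(y):=\max_{[0,y]}g$. The map $g\mapsto P\hat g$ is a contraction with modulus $r/\lambda$. By dynamic programming over the dates, its fixed point $g$ equals $\sup_LG_m(\cdot,L)$, and $L^b$ is optimal whenever $\hat g=g(\cdot\wedge b)$.

Say that a function has \emph{mode} $b\in[0,\infty]$ if it is nondecreasing on $[0,b)$ and nonincreasing on $[b,\infty)$. Let $J_r(m)$ be the set of modes of $g$. It is a closed interval, and (1) holds. By \eqref{dom}, or directly from the definition of $G_m$, the function $g$ depends continuously on $m$ in the uniform norm. This gives (2). If $\infty\in J_r(m_0)$, then \eqref{never} gives $g(y)=\E(I_q-y)^+$, which is not nondecreasing. This proves (3). It remains to show that $g$ has a mode.

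(i) Suppose that $h\ge-m$ is nondecreasing, and constant on $[b,\infty)$ with $b<\infty$. We show that the restriction of $Ph$ to $[b,\infty)$ is first nondecreasing and then nonincreasing, where either part may be absent.

The time $\be_q$ is a geometric sum of copies of $\be_\lambda$, with $\lambda/q$ terms on average. Hence $\E I_q\le(\lambda/q)\E I$, and
\begin{equation}\label{Npos}
N_h\ge\E I+\frac q\lambda m\ge0 .
\end{equation}
Thus $N_h$ is the distribution function of a finite nonnegative measure $\diff N_h$ on $[0,b]$. For $y\ge b$, \eqref{P} reads
\[
Ph(y)=\text{const}+\int_y^\infty F(z)\,\diff z-\int_{[0,b]}F(y-z)\,\diff N_h(z).
\]
Let $\eta:=-F'_+/F\ge0$, where $F'_+$ is the right derivative. For $y>b$,
\[
\frac{(Ph)'_+(y)}{F(y)}=-1+\int_{[0,b]}\eta(y-z)\,\frac{F(y-z)}{F(y)}\,\diff N_h(z).
\]
By log-convexity, both factors in the integrand are nonincreasing in $y$. This proves the claim.

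(ii) Put $g_0:=h_0:\equiv-m$, and recursively $g_{k+1}:=Ph_k$ and $h_{k+1}:=\hat g_{k+1}$. We prove by induction that the $g_k$ have modes $0=z_0\le z_1\le\cdots$, and that $h_k-h_{k-1}$ is nonnegative and nondecreasing.

By (i), $g_1$ has a mode. By \eqref{P} and \eqref{Npos}, $g_1(0)\ge-m$. This settles $k=1$. Assume the assertion up to $k$. Then \eqref{P} shows that $g_{k+1}-g_k$ is nonnegative and nondecreasing. Hence $g_{k+1}$ is nondecreasing on $[0,z_k)$. If $z_k=\infty$, we take $z_{k+1}=\infty$. Otherwise (i) applies to $h_k=g_k(\cdot\wedge z_k)$ and gives a mode $z_{k+1}\ge z_k$. Finally,
\[
(h_{k+1}-h_k)(y)=(g_{k+1}-g_k)(y\wedge z_k)+\big\{g_{k+1}(y\wedge z_{k+1})-g_{k+1}(y\wedge z_k)\big\},
\]
and both terms are nonnegative and nondecreasing. This completes the induction.

Since $g_k\to g$ uniformly, $\lim_k z_k$ is a mode of $g$.
\end{proof}

\subsection{The auxiliary problem with continuous decisions}

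\begin{lemma}\label{lem:limit}
Let the calendar be continuous. Suppose that $r_k\uparrow\infty$, that $m_0\le m^k\to m$, and that $b^k\in J_{r_k}(m^k)$ converges to $b\in[0,\infty]$. Then $L^b$ maximizes $G_m(y,\cdot)$ for every $y\ge0$.
\end{lemma}

\begin{proof}
Take increasing Poisson calendars $\cT^k$ with rates $r_k$, independent of $X$. Their union is dense. Let $g^k(y)$ be the optimal value for $\cT^k$ and $m^k$. It is attained by the barrier $b^k$.

(i) We show that $G_m(y,L)\le\liminf_k g^k(y)$ for every $L$. Let $\tau$ and $D$ belong to $L$. Under $\cT^k$, pay at each date before $\tau$ the amount that brings the cumulative dividends up to $L$. At the first date $T^k$ after $\tau$, pay out the whole reserve if ruin has not occurred. Pay nothing afterwards. Let $\tau^k\ge\tau$ and $D^k$ be the resulting ruin time and deficit.

By \eqref{never} and $m^k\ge m_0$, never paying is worth at least $-m^k$ when the reserve is zero. Hence
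\[
g^k(y)\ge\E\big[e^{-q(\tau^k\wedge T^k)}\big(D^k\mathbf 1_{\{\tau^k<T^k\}}-m^k\big);\tau<\infty\big].
\]
We have $\tau^k\wedge T^k\to\tau$. On $\{D>0\}$ we have $\tau>0$ and $\Delta L(\tau)=0$. So $\tau^k=\tau$ for large $k$, and $D^k\to D$. Fatou's lemma gives the claim.

(ii) We show that $\varphi$ is continuous at each $c>0$. By Lemma \ref{lem:dfr}, $\p(I_q=c)=0$. Thus $\p(-\inf_{[0,u]}X=c)=0$ for a.e.\ $u$. Choose a countable dense set $Q$ of such $u$. If $\xi=c$, then either $X$ has a jump of size $-c$, or for some $u\in Q$ with $u<\be_q$,
\[
c=\Big(\sup_{[0,u]}X-X(u)\Big)+\Big(X(u)-\inf_{[u,\be_q]}X\Big).
\]
The first event is null, since $\Pi$ has no atoms on $(-\infty,0)$. Given $u<\be_q$, the two terms on the right are independent and distributed as $-\inf_{[0,u]}X$ and $I_q$. Since $I_q$ has no atom other than zero, the second event is also null. Hence $\varphi(c-)=\varphi(c)$, and so $\kappa_{c'}\uparrow\kappa_c$ a.s.\ as $c'\uparrow c$.

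(iii) We show that $\limsup_k g^k(y)\le G_m(y,L^b)$. Now let $\tau,D$ belong to $L^b$, and let $\tau^k,D^k$ belong to the barrier $b^k$ under $\cT^k$. In the latter case the reserve is
\begin{equation}\label{reserve}
\min\Big\{y+X(t),\ b^k-\max_{s\in\cT^k\cap[0,t]}(X(s)-X(t))\Big\},
\end{equation}
where $\max\varnothing=-\infty$. Thus $\tau^k=\tau_y\wedge\kappa^k$, where $\kappa^k$ is the first time the second term is negative. Similarly $\tau=\tau_y\wedge\kappa_b$, with $\kappa_\infty:=\infty$.

Density of the dates and right-continuity give $\limsup\kappa^k\le\kappa_b$. Also $\kappa^k\ge\kappa_{b^k}$, and $\liminf\kappa_{b^k}\ge\kappa_b$. This last inequality follows from (ii) if $0<b<\infty$, and is clear otherwise. Hence $\tau^k\to\tau$ a.s.

Suppose that $\tau<\infty$. Along indices with $\tau^k\ne\tau$, we have $D^k\le|\Delta X(\tau^k)|\to0$. Along indices with $\tau^k=\tau$, \eqref{reserve} gives $D^k\le D+o(1)$. If $\tau=\infty$, then $e^{-q\tau^k}D^k\to0$, because the series in \eqref{dom} converges. The reverse Fatou lemma and \eqref{dom} give the claim.

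Combining (i) and (iii) completes the proof.
\end{proof}

\subsection{Choice of the shadow cost}

\begin{proof}[Proof of Theorem \ref{thm:ruin}]
For $\theta\in(0,1]$, put
\[
\beta(\theta):=\min_{0\le i\le n}\frac{1-\ell_i(\theta)}{\theta}=\min_{0\le i\le n}\Big(s_i+\frac{1-p_i}{\theta}\Big).
\]
This function is continuous and strictly decreasing, with $\beta(0+)=\infty$ and $\beta(1)=1$. For $\beta=\beta(\theta)$, the line $1-\beta z$ is the highest one exactly on $[0,\theta]$. So $\theta_d=\theta$. By Lemma \ref{lem:compare}, the function $m(\theta):=m_{\beta(\theta)}$ extends continuously to $[0,1]$, with $m(0)=m_0$.

Consider the completed graph
\[
\cG:=\{(\theta,b):0\le b<\infty,\ \varphi(b)\le\theta\le\varphi(b-)\}\cup\{(0,\infty)\}.
\]
It is a compact connected subset of $[0,1]\times[0,\infty]$. Its only point with $\theta=1$ is $(1,0)$. Since $\xi\ge I_q$ is unbounded, its only point with $\theta=0$ is $(0,\infty)$.

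Fix $r>0$. Let $\cG_+$ (resp.\ $\cG_-$) be the set of $(\theta,b)\in\cG$ such that $J_r(m(\theta))$ has an element that is at least (resp.\ at most) $b$. By Lemma \ref{lem:poisson}, these sets are closed and cover $\cG$. They contain $(1,0)$ and $(0,\infty)$, respectively, so they intersect. As $J_r$ is interval-valued, there is $(\theta,b)\in\cG$ with $b\in J_r(m(\theta))$. By Lemma \ref{lem:poisson}(3), $\theta>0$.

If the calendar is Poisson, take $r$ to be its rate and let $(\theta^*,b^*)$ be this point. If it is continuous, let $(\theta^*,b^*)\in\cG$ be a limit of such points along a sequence $r_k\uparrow\infty$. In either case, $L^{b^*}$ maximizes $G_{m(\theta^*)}(y,\cdot)$ for all $y$, by Lemma \ref{lem:poisson} or Lemma \ref{lem:limit}.

In the continuous case we also have $\theta^*>0$. Otherwise never paying would be optimal for $m_0$, with value $\E(I_q-y)^+$. But for $y>0$, paying $y$ at once and nothing afterwards gives the larger value $\E I_q$.

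Put $\beta^*:=\beta(\theta^*)$ and $b_d:=b^*\in\cB(\theta_d)$, and choose the lower barriers by \eqref{barriers}. For $x\in\cX$ and any strategy $\pi$, Lemma \ref{lem:compare} gives
\[
u_\pi(x)\le V_{\beta^*}(x)+\beta^*G_{m(\theta^*)}(|x|,L)\le V_{\beta^*}(x)+\beta^*G_{m(\theta^*)}(|x|,L^{b^*}).
\]
By the same lemma, the right-hand side is the value of the stopped waterfall.
\end{proof}

\section{Examples}\label{sec:examples}

Let $X$ be spectrally negative with non-monotone paths and Laplace exponent $\psi$. Let $\Phi$ be the right inverse of $\psi$. The scale function $W^{(q)}$ has Laplace transform $1/(\psi-q)$, and we put
\[
Z^{(q)}(y):=1+q\int_0^yW^{(q)}(z)\,\diff z,\qquad Z_r^{(q)}(y):=r\int_0^\infty e^{-\Phi(q+r)z}W^{(q)}(y+z)\,\diff z .
\]
By \cite[Chapter 8]{Kyp} and \cite[Section 3]{NPYY}, for $b>0$,
\[
\varphi(b)=Z^{(q)}(b)-\frac{qW^{(q)}(b)^2}{W^{(q)\prime}(b+)}
\qquad\text{or}\qquad
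\varphi(b)=Z^{(q)}(b)-\frac{qW^{(q)}(b)\,Z_r^{(q)}(b)}{Z_r^{(q)\prime}(b)}
\]
for the continuous calendar and the Poisson calendar with rate $r$, respectively. In both cases, the formulas of \cite{APP,NPYY} give, for $b_j>0$ and $0\le y\le b_j$,
\[
H_{\theta_j}(y)=\int_0^yZ^{(q)}(z)\,\diff z+\frac\mu q-\frac{Z^{(q)}(b_j)-\theta_j}{qW^{(q)}(b_j)}\,Z^{(q)}(y).
\]
Thus the barriers and the value function \eqref{V} are expressed by scale functions for any number of assets.

For a numerical illustration, take $q=0.05$, $\beta=1.5$ and continuous decisions. Let $X$ be a driftless Brownian motion with variance $0.1$ per unit of time. Then $\varphi(b)=1/\cosh b$ and $H_\theta(0)=-\sqrt{1-\theta^2}$. Consider three assets, with $c_{il}=w_i+a_l$:
\begin{center}
\begin{tabular}{cccc}
asset & $\rho_i$ & $a_i=w_i$ & $\ell_i(z)$\\\hline
1 & 0.02 & 0.01 & $0.39-0.41z$\\
2 & 0.03 & 0.04 & $0.56-0.64z$\\
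3 & 0.04 & 0.05 & $0.75-0.85z$
\end{tabular}
\end{center}
The envelope consists of cash, asset 1, asset 3 and the shareholders. Its breakpoints and the corresponding barriers are
\[
(\theta_0,\theta_1,\theta_2)=\Big(\frac{39}{41},\frac9{11},\frac5{13}\Big),\qquad (b_0,b_1,b_2)\approx(0.319,\ 0.655,\ 1.609).
\]
The company holds at most $0.319$ in cash, $0.336$ in asset 1 and about $0.955$ in asset 3. Formula \eqref{V} gives $V_\beta(0)\approx-0.979$. With cash alone, the barrier is $0.962$ and the value is $-1.118$. Asset 2 pays more than asset 1 and is cheaper to trade than asset 3. Nevertheless, its line lies below the envelope. A company that starts from cash therefore never holds it in the bail-out problem, whatever the L\'evy process and the calendar.

\end{document}
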